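\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title{Density of Wronskian solutions to the KdV equation via
B\"acklund transformations with prescribed parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine for which sequences of parameters $h_1,h_2,\dots$ the iterated bilinear
B\"acklund transformation of the KdV equation can take every solution arbitrarily close to
every other one. Let $|h_1|\le|h_2|\le\cdots$ and $\Delta=\limsup j/|h_j|^{3/2}$.
For holomorphic solutions this is possible locally if and only if $\Delta>0$, and on all
bidiscs if and only if $\Delta=\infty$. The largest admissible time radius is comparable to
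$\Delta$, and the approximating solutions are Wronskians.
We also prove a nonlinear M\"untz theorem. Soliton profiles with wave numbers
$0<k_1<k_2<\cdots$, with poles allowed outside a given interval, are dense in the
continuous functions on that interval if and only if $\sum 1/k_j=\infty$.
\end{abstract}

\section{Introduction}

Wronskians and B\"acklund transformations (BTs) are two descriptions of one construction in
soliton theory. Hirota's bilinear BT \cite{Hirota} of the KdV equation contains a parameter
$h$, and Freeman and Nimmo \cite{FN} showed that it adds one row and one column to a soliton
Wronskian. Sirianunpiboon, Howard and Roy \cite{SHR}, Ma and You \cite{MY} and Zhang
\cite{Zhang} allowed a non-diagonal coefficient matrix $A$ in the equations for the entries,
which brings in negatons, positons, rational solutions and complexitons.
Xuan, Ou and Zhang \cite{XOZ} carried this over to the BT. They proved that Wronskians of
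orders $N-1$ and $N$ satisfy the BT if the last column of $A$ is $(0,\dots,0,-h)^T$.
So each of these kinds of solutions is built up step by step, with parameters that are
dictated by the solution to be built. See \cite{LZ} for elliptic backgrounds and
\cite{Zhang26} for a recent account of bilinear BTs.

Limits of such solutions as $N\to\infty$ have been studied from several sides.
Rational points are dense in the Segal--Wilson Grassmannian \cite{SW}.
Marchenko \cite{Marchenko} studied the closure of the regular multi-solitons, which contains
the real finite-gap solutions up to a Galilean shift (see also \cite{Nabelek}). There the
eigenvalues are adapted to the limit. In \cite{GKZ,HMM} a bounded sequence of eigenvalues is
fixed, and the limits are reflectionless. Domrin \cite{Domrin} described local holomorphic
solutions by formal scattering data of Gevrey class. Horv\'ath \cite{Horvath} related
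uniqueness in inverse spectral problems to the completeness of exponential systems.

One of the questions raised in \cite{XOZ} is how the parameter of the BT has to be chosen in
order to pass between given solutions. We consider this question for arbitrary pairs of
solutions. Finitely many BTs applied to the zero solution never give even a nonzero constant,
so an arbitrarily small error must be allowed. The question then becomes: which sequences
$h_1,h_2,\dots$, fixed in advance, take every solution close to every other one?
Its linear analogue is the classical completeness problem for exponentials
\cite{Levin,LK}. To our knowledge no criterion was known for the KdV equation.

In this paper we show that for holomorphic solutions the answer is governed by the number
$\Delta=\limsup j/|h_j|^{3/2}$. Approximation on $|t|<T$ is always possible if
$T\le 10^{-4}\Delta$. If $T>3\Delta$, the zero solution leads only to a nowhere dense set.
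The arguments of the $h_j$, which distinguish the kinds of solutions in \cite{XOZ}, play no
role in this criterion. We use the known description of iterated BTs by rational loops
\cite{TU}, and Domrin's idea of relating holomorphic solutions by a Gevrey gauge
transformation. The new ingredients are an exponentially accurate approximation by polynomial
matrices with a given determinant, and continuous nonlinear functionals that vanish on all
Wronskian solutions with the given parameters.

The matrix approximation is proved in Sec.~2. Sec.~3 contains the main theorem and its proof.
In Sec.~4 we prove the M\"untz theorem for real profiles and give examples.
One estimate for the Lax pair is proved in the Appendix.

\section{Polynomial matrices with a given determinant and their properties}

All matrices in this section are $2\times2$, and $\|\cdot\|$ is the operator norm.
Throughout the paper $C$ denotes constants that may change from line to line.

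The first proposition says that, up to a scalar factor, prescribing the determinant does not
prevent fast approximation.

\begin{Proposition}\label{P-block}
Let $G_0(\lambda)$ be holomorphic near $\lambda=\infty$, with $G_0(\infty)=I$.
There are constants $r_1,C>0$ with the following property. For any $r\ge r_1$, any $M\ge1$
and any $h_1,\dots,h_{6M}$ with $|h_j|\le r$, there are a polynomial matrix $\Gamma(\lambda)$
and a scalar function $s(\lambda)$ such that
\begin{equation}\label{block}
\det\Gamma=\prod_{j=1}^{6M}(\lambda-h_j),\qquad
\|\Gamma/s-G_0\|\le C\,2^{-M}\quad\hbox{on }|\lambda|=25r .
\end{equation}
The function $\lambda^{-3M}s$ is holomorphic and zero-free on $r<|\lambda|\le\infty$ and
equals $1$ at $\infty$.
\end{Proposition}

\noindent{\bf Proof:}
Put $J=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$ and $Z=JG_0$.
Choose $r_1$ so that $Z$, $1/Z_{21}$ and $1/\det Z$ are holomorphic and bounded on
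$|\lambda|\ge r_1$. Divide the factors $1-h_j/\lambda$ into six groups of $M$ factors, and
call their products $a_1,a_2,a_3,b_1,b_2,b_3$. On the simply connected domain
$r<|\lambda|\le\infty$ let
\[
\sigma=\bigl(a_1a_2a_3b_1b_2b_3/\det Z\bigr)^{1/2},\qquad \sigma(\infty)=1,
\]
\[
c_1=\frac{b_1Z_{11}}{Z_{21}}-\frac{a_1a_2a_3b_1}{\sigma Z_{21}},\qquad
c_2=\frac{\sigma Z_{21}}{a_3b_1},\qquad
c_3=\frac{a_3Z_{22}}{Z_{21}}-\frac{a_3b_1b_2b_3}{\sigma Z_{21}} .
\]
Then
\begin{equation}\label{ULU}
\begin{pmatrix}a_1&c_1\\0&b_1\end{pmatrix}
\begin{pmatrix}a_2&0\\c_2&b_2\end{pmatrix}
\begin{pmatrix}a_3&c_3\\0&b_3\end{pmatrix}=\sigma Z .
\end{equation}
Indeed, the $(1,1)$, $(2,1)$ and $(2,2)$ entries on the left are $a_3(a_1a_2+c_1c_2)$,
$a_3b_1c_2$ and $b_1(c_2c_3+b_2b_3)$, and they agree with those on the right.
The determinants also agree and $Z_{21}\neq0$, so the fourth entries agree.

Let $\hat c_i$ be the Taylor polynomial of $c_i$ of degree $M$ in $1/\lambda$.
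Let $\hat Z$ be the product in \eqref{ULU} with each $c_i$ replaced by $\hat c_i$, and set
\[
\Gamma=\lambda^{3M}J^{-1}\hat Z,\qquad s=\lambda^{3M}\sigma .
\]
Then $\Gamma$ is a polynomial matrix. Truncation does not change the determinants of the
triangular factors, so $\det\Gamma$ is as stated.

Write $\zeta=r/|\lambda|$ and $\mu(\zeta)=(1+\zeta)^2/(1-\zeta)$. Each $|a_i|$ and $|b_i|$
lies between $(1-\zeta)^M$ and $(1+\zeta)^M$. Up to a bounded factor, each term of $c_i$
that contains $\sigma$ is the square root of a product of four of these six functions
divided by the other two. Hence $|c_i|\le C\mu(\zeta)^M$. Since $\mu(1/3)=8/3$,
Cauchy's estimate on $|\lambda|=3r$ gives
\[
|c_i-\hat c_i|\le C\,(8/3)^M(3/25)^M=C\,(8/25)^M\quad\hbox{on }|\lambda|=25r .
\]
On this circle each triangular factor, truncated or not, has norm at most $C\mu(1/25)^M$,
and $|\sigma|^{-1}\le C(25/24)^{3M}$. Therefore $\|\hat Z/\sigma-Z\|\le Cq^M$ with
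\[
q=\frac8{25}\Bigl(\frac{26}{25}\Bigr)^4\Bigl(\frac{25}{24}\Bigr)^5<\frac12 ,
\]
which proves \eqref{block}.\hfill$\Box$

\medskip
We also need two standard facts on Riemann--Hilbert problems with a small jump.
For $S=\sum_j S_j\lambda^j$ on a circle $|\lambda|=\varrho$, put
$\|S\|_W=\sum_j\|S_j\|\varrho^j$. Let $\pi_+$ and $\pi_-$ be the projections onto the
nonnegative and the negative powers of $\lambda$.

\begin{Proposition}\label{P-RH}
{\rm(a)} If $\|S\|_W\le1/4$, then $E_+(I+S)=E_-$, where $E_+$ is holomorphic and invertible
inside the circle, $E_-$ is holomorphic and invertible outside it, $E_-(\infty)=I$ and
$\|E_\pm-I\|_W\le2\|S\|_W$. The factors depend continuously on $S$.

{\rm(b)} Let $S$ be continuous on the circle with $\sup\|S\|=\varepsilon\le1/2$, and let the
row $y=(1,0)+y_1\lambda^{-1}+\cdots$ be holomorphic on $\varrho\le|\lambda|\le\infty$.
If $\pi_-\bigl(y(I+S)\bigr)=0$, then $|y_1|\le2\varepsilon\varrho$.
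\end{Proposition}

\noindent{\bf Proof:}
(a) Solve $E_+=I-\pi_+(E_+S)$ by a Neumann series and put $E_-=I+\pi_-(E_+S)$.
Then $\|E_+\|_W\le4/3$, which gives the bounds and hence the invertibility.

(b) We have $y-(1,0)=-\pi_-(yS)$. In the normalized $L^2$ norm on the circle this gives
$\|y-(1,0)\|_2\le\varepsilon\|y\|_2$, so $\|y-(1,0)\|_2\le2\varepsilon$.\hfill$\Box$

\section{Approximation of solutions to the KdV equation via bilinear BT}

\subsection{Chains of bilinear BTs}

Let $P=\{|x|<X,\ |t|<T\}\subset\mathbb C^2$, where $0<X,T<\infty$. We denote by
$\mathcal S(P)$ the set of holomorphic solutions on $P$ of
\begin{equation}\label{KdV}
u_t+6uu_x+u_{xxx}=0,
\end{equation}
with the topology of locally uniform convergence. In terms of Hirota's operators, the
bilinear BT \cite{Hirota} reads
\begin{equation}\label{BT}
(D_x^2-h)f\cdot g=0,\qquad (D_x^3+D_t+3hD_x)f\cdot g=0 .
\end{equation}
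A \emph{chain} with parameters $h_1,\dots,h_N$ is a sequence $f_0,\dots,f_N$ of nonzero
meromorphic functions on $P$ such that $(f_{j-1},f_j)$ solves \eqref{BT} with $h=h_j$.
It goes from $u=2(\ln f_0)_{xx}$ to $w=2(\ln f_N)_{xx}$. We always take
$u\in\mathcal S(P)$.

Put $L_u=\partial_x^2+u$ and $B_u=-4\partial_x^3-6u\partial_x-3u_x$.
With $u=2(\ln f)_{xx}$ and $\psi=g/f$, the system \eqref{BT} becomes $L_u\psi=h\psi$,
$\psi_t+\psi_{xxx}+3(u+h)\psi_x=0$. This is equivalent to the Lax pair
\begin{equation}\label{Lax}
L_u\psi=\lambda\psi,\qquad\psi_t=B_u\psi
\end{equation}
at $\lambda=h$. So one step of a chain is a Darboux transformation \cite{MS}.
That is, $\tilde u=u+2(\ln\psi)_{xx}$ solves \eqref{KdV}, and the operator
$\mathcal D=\partial_x-\psi_x/\psi$ satisfies
\begin{equation}\label{inter}
\mathcal DL_u=L_{\tilde u}\mathcal D,\qquad
\mathcal D(\partial_t-B_u)=(\partial_t-B_{\tilde u})\mathcal D .
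\end{equation}
For two solutions of $L_u\psi_i=\lambda\psi_i$, their Wronskian transforms as
\begin{equation}\label{Wr-step}
W(\mathcal D\psi_1,\mathcal D\psi_2)=(h-\lambda)W(\psi_1,\psi_2).
\end{equation}

For the vector $(\psi,\psi_x)^T$, the Lax pair has the form $\Psi_x=U\Psi$, $\Psi_t=V\Psi$ with
\[
U=\begin{pmatrix}0&1\\\lambda-u&0\end{pmatrix},\qquad
V=\begin{pmatrix}u_x&-2u-4\lambda\\u_{xx}-(2u+4\lambda)(\lambda-u)&-u_x\end{pmatrix}.
\]
Let $\Psi_u(x,t,\lambda)$ be the matrix solution with $\Psi_u(0,0,\lambda)=I$.
It is entire in $\lambda$ and has determinant $1$. We write
\[
\lambda=k^2,\qquad\theta=kx-4k^3t .
\]
Conjugation by ${\rm diag}(1,k)$ turns $U$ and $V$ into matrices of norms $|k|+O(1)$ and
$4|k|^3+O(|k|)$. Hence, on a closed bidisc
\begin{equation}\label{K}
K=\{|x|\le X_0,\ |t|\le T_0\}\subset P,\qquad X_0,T_0>0,
\end{equation}
and for $|k|\ge1$, the propagator in $x$ has norm at most $e^{C|k|}$, and the propagator from
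$t'$ to $t$ has norm at most $e^{4|k|^3|t-t'|+C|k|}$. In particular,
\begin{equation}\label{growth}
\|\Psi_u^{\pm1}\|\le e^{4T_0|k|^3+C|k|}\quad\hbox{on }K .
\end{equation}

Finally, let
\begin{equation}\label{mhat}
\hat m=k-\frac u{2k}+\frac{u_x}{4k^2}+\cdots
\end{equation}
be the unique formal solution of $\hat m_x+\hat m^2+u=k^2$ with leading term $k$, and put
\begin{equation}\label{R}
R[u]=\frac{2k}{\hat m(k)-\hat m(-k)}=1+\sum_{j\ge1}R_j[u]\lambda^{-j}.
\end{equation}
The $R_j[u]$ are polynomials in $u,u_x,u_{xx},\dots$, the Gelfand--Dickey polynomials
\cite{GD}.

\subsection{Wronskian approximation with prescribed parameters}

Fix complex numbers $h_j$, not necessarily distinct, with $|h_1|\le|h_2|\le\cdots$, and put
\begin{equation}\label{Delta}
\Delta=\limsup_{j\to\infty}\frac{j}{|h_j|^{3/2}}\in[0,\infty],
\end{equation}
where $j/0=\infty$. For $u,v\in\mathcal S(P)$ we say that $v$ is \emph{attainable} from $u$
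if the following holds. For every compact subset of $P$ and every $\eta>0$ there are $N$ and
a chain with parameters $h_1,\dots,h_N$ from $u$ to some $w$, such that $w$ is holomorphic
near that subset and $|w-v|<\eta$ on it. Our main result is the following.

\begin{Theorem}\label{T-main}
{\rm(i)} If $T\le10^{-4}\Delta$, then every $v\in\mathcal S(P)$ is attainable from every
$u\in\mathcal S(P)$. The chains can be taken in the Wronskian form
\begin{equation}\label{W-form}
f_j=f_0\,W(\phi_1,\dots,\phi_j),\qquad -L_u\phi=A\phi,\qquad\phi_t=B_u\phi,
\end{equation}
where $\phi=(\phi_1,\dots,\phi_N)^T$ and $A$ is a constant lower triangular matrix with
diagonal $-h_1,\dots,-h_N$. If the $h_j$ are real, and $u,v$ are real for real $x,t$, then
$A$ and $\phi$ can be taken real.

{\rm(ii)} If $T>3\Delta$, then the solutions attainable from $u=0$ form a nowhere dense subset
of $\mathcal S(P)$, and the constants among them form a discrete subset of $\mathbb C$.
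This remains true if each chain may use any finite subfamily of $(h_j)$ in any order.
\end{Theorem}

\begin{Corollary}\label{C-main}
{\rm(a)} On every bidisc every solution is attainable from every solution if and only if
$\Delta=\infty$.

{\rm(b)} For any two solutions $u,v$ holomorphic near the origin there is a bidisc on which
$v$ is attainable from $u$ if and only if $\Delta>0$.
\end{Corollary}

The corollary follows at once from the theorem. For the necessity in (b), apply (ii) with
$X=T=1/n$, $n=1,2,\dots$: only countably many constants are attainable from $0$ on some
bidisc. For $u=0$, \eqref{W-form} is the Wronskian condition of \cite{XOZ}, imposed at every
step.

The proof needs three lemmas. The first is a form of the known correspondence between
polynomial matrices and iterated Darboux transformations \cite{MS,TU}.

\begin{Lemma}\label{L-chain}
Let $u\in\mathcal S(P)$, let $N$ be even, and let $\Gamma(\lambda)$ be a $2\times2$ polynomial
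matrix with $\det\Gamma=\prod_{j=1}^N(\lambda-h_j)$. There is a chain \eqref{W-form} starting
from $u$, with $\phi$ holomorphic on $P$, that has the following property. At each point where
$W=W(\phi_1,\dots,\phi_N)\ne0$ there is a polynomial row
\begin{equation}\label{alpha}
\alpha(\lambda)=\Bigl(\lambda^{N/2}+\cdots,\ -\frac{W_x}{W}\lambda^{N/2-1}+\cdots\Bigr)
\end{equation}
such that $\alpha\Psi_u\Gamma^{-1}$ is entire in $\lambda$. The dots stand for lower powers.
\end{Lemma}

\noindent{\bf Proof:}
For a column $\xi\in\mathbb C[\lambda]^2$ put
\[
\phi_\xi(x,t)=\frac1{2\pi i}\oint(1,0)\,\Psi_u\Gamma^{-1}\xi\,d\lambda ,
\]
where the contour encloses $h_1,\dots,h_N$. Then $L_u\phi_\xi=\phi_{\lambda\xi}$ and
$\partial_t\phi_\xi=B_u\phi_\xi$. Also, $\phi_\xi$ depends only on the class of $\xi$ in
$\mathcal Q=\mathbb C[\lambda]^2/\Gamma\mathbb C[\lambda]^2$.

Suppose that $\phi_\xi(x,0)\equiv0$. Applying $L_u^n$ and $\partial_xL_u^n$ at the origin gives
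$\oint\lambda^n\Gamma^{-1}\xi\,d\lambda=0$ for all $n\ge0$. So $\Gamma^{-1}\xi$ has no poles,
and $\xi=0$ in $\mathcal Q$.

By the Smith normal form, $\dim\mathcal Q=N$, and multiplication by $\lambda$ on $\mathcal Q$
has characteristic polynomial $\det\Gamma$. Choose a basis in which it is triangular, with
the diagonal in the order $h_1,\dots,h_N$. This gives a vector $\phi$ satisfying the equations
in \eqref{W-form}. Its entries are linearly independent at $t=0$, so
$W_j=W(\phi_1,\dots,\phi_j)\not\equiv0$. Put $W_0=1$.

Let $\mathcal D_j\psi=W(\phi_1,\dots,\phi_j,\psi)/W_j$. This is the monic operator of order
$j$ that annihilates $\phi_1,\dots,\phi_j$. Suppose that $f_0,\dots,f_{j-1}$ is a chain whose
Darboux operators have product $\mathcal D_{j-1}$. By \eqref{inter} and the triangular form of
$A$, the function $\mathcal D_{j-1}\phi_j=f_j/f_{j-1}$ solves \eqref{Lax} at $\lambda=h_j$ for
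the potential $2(\ln f_{j-1})_{xx}$. So $f_j$ extends the chain. The new product is monic and
annihilates $\phi_1,\dots,\phi_j$, so it is $\mathcal D_j$. By induction we obtain the chain.

At a point where $W\ne0$, expand $\mathcal D_N$ in the operators $L_u^i$ and
$\partial_xL_u^i$, with coefficients on the left. On solutions of $L_u\psi=\lambda\psi$ it then
acts as $\psi\mapsto\alpha(\lambda)(\psi,\psi_x)^T$ for a polynomial row $\alpha$.
The coefficient of $\partial_x^{N-1}$ is $-W_x/W$ in $\mathcal D_N$ and is $0$ in $L_u^{N/2}$.
This gives \eqref{alpha}. Finally, $\mathcal D_N\phi_\xi=0$ means that
$\oint\alpha\Psi_u\Gamma^{-1}\xi\,d\lambda=0$ for all $\xi$, so $\alpha\Psi_u\Gamma^{-1}$ has
no poles.\hfill$\Box$

\medskip
The series \eqref{mhat} diverges in general. The next lemma replaces it by a convergent one.
It is a quantitative form of the Gevrey property found by Domrin \cite{Domrin}. We need
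explicit radii and uniform constants, so a proof is given in the Appendix.

\begin{Lemma}\label{L-Ric}
Let $u\in\mathcal S(P)$, let $K$ be as in \eqref{K}, and let $T_0<T_1<T$.
For every large integer $n$, with $\rho=(n/(8T_1))^{1/3}$, there are functions $m(x,t,k)$ and
$\Lambda(x,t,k)$, holomorphic for $(x,t)$ near $K$ and $|k|>\rho$, with these properties.

{\rm(a)} $m=k-u/(2k)+O(k^{-2})$ and $\Lambda=1+O(k^{-1})$. Moreover $\Lambda_x=(m-k)\Lambda$
and $\Lambda(0,0,k)=1$.

{\rm(b)} For $(x,t)\in K$ and $\rho<|k|<\rho+1$,
\[
\Psi_u(x,t,k^2)\binom1{m(0,0,k)}
=e^{\theta}\Bigl[\Lambda\binom1m+O\bigl(e^{-(T_1-T_0)\rho^3}\bigr)\Bigr].
\]

{\rm(c)} The Laurent series of $m(0,0,k)$ agrees with $\hat m(0,0,k)$ up to and including the
term $k^{-3n}$.

\noindent The constants in {\rm(a)} and {\rm(b)} do not depend on $n$. They and the lower
bound for $n$ are uniform over locally bounded families of solutions $u$.
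\end{Lemma}

\begin{Lemma}\label{L-dress}
Let $u,v\in\mathcal S(P)$, let $K$ be as in \eqref{K}, and let $\eta>0$. There are $r_0>0$, a
function $\beta$ holomorphic near $K$ with $2\beta_x=u-v$, and matrices $G_0(\lambda)$ and
$G(x,t,\lambda)$, continuous and invertible on $K\times\{r_0\le|\lambda|\le\infty\}$ and
holomorphic in $\lambda$, such that on $K$:

{\rm(a)} $G_0(\infty)=I$ and
$G(x,t,\infty)=\bigl(\begin{smallmatrix}1&0\\\beta&1\end{smallmatrix}\bigr)$;

{\rm(b)} $\Theta=G\Psi_uG_0^{-1}$ extends to an entire invertible function of $\lambda$;

{\rm(c)} $|\lim_{\lambda\to\infty}\lambda G_{12}-\beta|\le\eta$.
\end{Lemma}

\noindent{\bf Proof:}
Apply Lemma \ref{L-Ric} to $u$ and $v$ with the same $T_1$ and the same large $n$.
Let the superscripts $\pm$ denote values at $\pm k$, and put
\[
Z_u=\begin{pmatrix}\Lambda_u^+&\Lambda_u^-\\\Lambda_u^+m_u^+&\Lambda_u^-m_u^-\end{pmatrix},
\qquad H=Z_vZ_u^{-1},\qquad G_0=H|_{x=t=0}.
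\]
By Lemma \ref{L-Ric}(a), $Z_u$ and $Z_v$ are invertible for $|k|>\rho$. Define $\beta$ by
$\gamma=\Lambda_v/\Lambda_u=1+\beta/k+O(k^{-2})$. Then $\beta(0,0)=0$, and
$\gamma_x=(m_v-m_u)\gamma$ gives $2\beta_x=u-v$. Explicitly,
\[
H=\frac1{m_u^+-m_u^-}
\begin{pmatrix}
\gamma^-m_u^+-\gamma^+m_u^-&\gamma^+-\gamma^-\\
\gamma^-m_v^-m_u^+-\gamma^+m_v^+m_u^-&\gamma^+m_v^+-\gamma^-m_v^-
\end{pmatrix}.
\]
So $H$ is even in $k$. As a function of $\lambda$ it is holomorphic and invertible on
$\rho^2<|\lambda|\le\infty$, with
$H(\infty)=\bigl(\begin{smallmatrix}1&0\\\beta&1\end{smallmatrix}\bigr)$ and
$H_{12}=\beta/\lambda+O(\lambda^{-2})$.

On the annulus $\rho<|k|<\rho+1$ the matrices $Z_u^{\pm1}$ and $Z_v^{\pm1}$ are $O(\rho)$.
Lemma \ref{L-Ric}(b) says that there
\[
\Psi_u\,Z_u|_{x=t=0}
=\bigl(Z_u+O(e^{-(T_1-T_0)\rho^3})\bigr)\,{\rm diag}(e^\theta,e^{-\theta}),
\]
and the same holds for $v$. The diagonal factors cancel in $\Psi_vG_0\Psi_u^{-1}$. Hence
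\[
\Psi_vG_0\Psi_u^{-1}=(I+S)H,\qquad S=O(e^{-c\rho^3})
\]
for some $c>0$, uniformly on $K$ and the annulus. By Cauchy's estimates,
$\|S\|_W=O(\rho e^{-c\rho^3})$ on the circle $|\lambda|=(\rho+\frac12)^2$.

Take $E_\pm$ from Proposition \ref{P-RH}(a), and put $G=E_-H$ and $r_0=(\rho+1)^2$.
Then (a) is clear. On the circle we have $G\Psi_uG_0^{-1}=E_+\Psi_v$, which gives (b).
The coefficient of $\lambda^{-1}$ in $E_-$ is $O(\rho^3e^{-c\rho^3})$, so (c) holds when $n$
is large.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T-main}(i):}
Choose $K$ as in \eqref{K} whose interior contains the given compact set. Fix $\eta>0$ and
apply Lemma \ref{L-dress}. From now on $r_0,\beta,G_0,G$ are fixed, and $r_1$ is the constant
of Proposition \ref{P-block} for $G_0$.

We have $10^4T_0<\Delta$, and $|h_j|$ is nondecreasing. So there are arbitrarily large
$N=6M$ such that
\begin{equation}\label{choice}
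N\ge10^4\,T_0\,r^{3/2},\qquad r=\max(|h_N|,r_0,r_1).
\end{equation}
For such $N$, take $\Gamma$ and $s$ from Proposition \ref{P-block}, and take the chain from
Lemma \ref{L-chain}. It ends at $w=u+2(W_x/W)_x$.

Fix a point of $K$ where $W\neq0$, and put $y=\alpha G^{-1}/s$. This row is holomorphic on
$25r\le|\lambda|\le\infty$, and $y(\infty)=(1,0)$. On $|\lambda|=25r$ the entire function
$\alpha\Psi_u\Gamma^{-1}\Theta^{-1}$ equals $y(I+S)$, where now
\[
S=G\Psi_u\bigl(s\Gamma^{-1}G_0-I\bigr)\Psi_u^{-1}G^{-1}.
\]
On this circle $|k|^3=125r^{3/2}$. By \eqref{block}, \eqref{growth} and \eqref{choice},
\[
\|S\|\le C\,2^{-M}e^{1000T_0r^{3/2}+Cr^{1/2}}
\le C\exp\Bigl(-\Bigl(\frac{\ln2}6-\frac1{10}\Bigr)N+CN^{1/3}\Bigr).
\]
Here $(\ln2)/6>1/10$ and $r=O(N^{2/3})$. By Proposition \ref{P-RH}(b), the coefficient of
$\lambda^{-1}$ in $y$ has norm at most $\eta$ for large $N$, uniformly in the point.

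Now compare the coefficients of $\lambda^{-1}$ in the second components of $\alpha/s=yG$.
By \eqref{alpha} and Lemma \ref{L-dress}(a),(c),
\[
\Bigl|\frac{W_x}W+\beta\Bigr|\le2\eta\quad\hbox{on }K\setminus\{W=0\}.
\]
By Riemann's extension theorem, $W_x/W$ is holomorphic in the interior of $K$. Since
\[
w-v=2\,\partial_x\Bigl(\frac{W_x}W+\beta\Bigr),
\]
Cauchy's estimate gives $|w-v|\le C'\eta$ on the given compact set. The constant $C'$ depends
only on that set and $K$, so $v$ is attainable from $u$.

In the real case, the construction in the Appendix commutes with complex conjugation, so $G_0$
has real Taylor coefficients. Then $\sigma$, the $c_i$ and $\Gamma$ have real coefficients.
As the $h_j$ are real, the basis in Lemma \ref{L-chain} can be chosen in
$\mathbb R[\lambda]^2$, which makes $A$ and $\phi$ real.\hfill$\Box$

\subsection{Necessity of the density condition}

We now construct a continuous functional that vanishes at the end of every chain starting from
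$0$. It is a stationary KdV equation of infinite order. In this subsection the $R_j$ are
evaluated at the origin unless stated otherwise.

\begin{Lemma}\label{L-Gevrey}
Let $0<T_1<T$. For $v$ in a locally bounded subset of $\mathcal S(P)$ there is $j_0$,
independent of $v$, such that
\[
|R_j[v]|\le2\Bigl(\frac{j+1}{12T_1}\Bigr)^{2j/3},\qquad j\ge j_0 .
\]
\end{Lemma}

\noindent{\bf Proof:}
Use Lemma \ref{L-Ric} with $n=\lceil2j/3\rceil$, so that $\rho^3\le(j+1)/(12T_1)$.
By part (c), $R_j[v]$ is the coefficient of $k^{-2j}$ in $2k/(m(0,0,k)-m(0,0,-k))$.
By part (a), this function is bounded by $2$ on $|k|>\rho$ when $n$ is large.
So $|R_j[v]|\le2\rho^{2j}$.\hfill$\Box$

\begin{Lemma}\label{L-rat}
Suppose that a chain with parameters $h_1,\dots,h_N$ goes from $0$ to $w$. Then
$R[w]\prod_{j=1}^N(h_j-\lambda)$ is a polynomial in $\lambda$ at every point where $w$ is
holomorphic.
\end{Lemma}

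\noindent{\bf Proof:}
Apply the $N$ Darboux operators to $e^\theta$. Away from their poles we get a solution
$\psi(k)=(k^N+\cdots)e^\theta$ of $L_w\psi=k^2\psi$, where the bracket is a polynomial in $k$.
By \eqref{Wr-step},
\begin{equation}\label{Wr-N}
W(\psi(-k),\psi(k))=2k\prod_{j=1}^N(h_j-k^2).
\end{equation}
By uniqueness, $\hat m$ is the expansion of $\psi_x/\psi$ at $k=\infty$. Hence
$R[w]\prod(h_j-\lambda)=\psi(k)\psi(-k)$, which is a polynomial in $\lambda$.
The coefficients on the left are differential polynomials in $w$, so the claim extends by
continuity to all points where $w$ is holomorphic.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T-main}(ii):}
Choose $\Delta_1>\Delta$ and $T_1$ with $3\Delta_1<T_1<T$. There is $j_1$ such that
$|h_j|\ge(j/\Delta_1)^{2/3}$ for $j\ge j_1$. Put
\[
\Phi(\lambda)=\prod_{j<j_1}(\lambda-h_j)
\prod_{j\ge j_1}\Bigl(1-\frac\lambda{h_j}\Bigr)e^{\lambda/h_j}
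=\sum_{j\ge0}\Phi_j\lambda^j .
\]
Since $\ln|(1-z)e^z|\le\min(|z|^2/2,\,2|z|)$, the logarithm of the modulus of the infinite
product is at most
\[
\Delta_1|\lambda|^{3/2}\int_0^\infty\min\bigl(\tfrac12\tau^{-4/3},\,2\tau^{-2/3}\bigr)\,d\tau
=6\Delta_1|\lambda|^{3/2}.
\]
Thus $|\Phi|\le C\exp(7\Delta_1|\lambda|^{3/2})$, and Cauchy's estimate gives
$|\Phi_j|\le C\bigl(21e\Delta_1/(2j)\bigr)^{2j/3}$ for $j\ge1$. Define
\begin{equation}\label{F}
\mathcal F(v)=\sum_{j\ge0}\Phi_j\,R_{j+1}[v].
\end{equation}
By Lemma \ref{L-Gevrey}, the terms are $O\bigl(j^{2/3}(7e/24)^{2j/3}\bigr)$, uniformly on
locally bounded families, and $7e<24$. So $\mathcal F$ is defined and continuous on
$\mathcal S(P')$ for every bidisc $P'$ centred at the origin with time radius greater than
$T_1$.

Let $w$ be the end of a chain from $0$ whose parameters form a finite subfamily of $(h_j)$,
and suppose that $w$ is holomorphic at the origin. By Lemma \ref{L-rat}, $R[w]$ is rational and
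$\Phi R[w]$ is entire. Integrating over a large circle, we get
\[
\mathcal F(w)=\frac1{2\pi i}\oint\Phi\,R[w]\,d\lambda=0 .
\]
Taking $P'$ relatively compact in $P$, we conclude that $\mathcal F(v)=0$ for every
attainable $v$.

For a constant solution $c$ we have $R[c]=(1-c/\lambda)^{-1/2}$. Hence
\[
\mathcal F(c)=\sum_{j\ge0}\Phi_j\binom{2j+2}{j+1}\Bigl(\frac c4\Bigr)^{j+1}
\]
is an entire function of $c$, and it is not identically zero. Its zeros are discrete.

It remains to show that the closed set $\{\mathcal F=0\}$ has no interior point in
$\mathcal S(P)$. For $v\in\mathcal S(P)$, the scaling and Galilean symmetries give solutions
\[
v_{\epsilon,c}(x,t)=c+\epsilon^2v\bigl(\epsilon(x-6ct),\epsilon^3t\bigr).
\]
They lie in $\mathcal S(P)$ for $(\epsilon,c)$ in the connected open set
$\Omega=\{|\epsilon|(X+6|c|T)<X\}\subset\mathbb C^2$. The function
$\mathcal F(v_{\epsilon,c})$ is holomorphic on $\Omega$ and equals $\mathcal F(c)$ at
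$\epsilon=0$. So it is nonzero on a dense subset of $\Omega$. Since $(1,0)$ lies in the closure
of $\Omega$ and $v_{\epsilon,c}\to v$ as $(\epsilon,c)\to(1,0)$, the solution $v$ is not an
interior point.\hfill$\Box$

\section{Real Wronskian entries and examples}

\subsection{Soliton profiles on an interval}

If only the profile at $t=0$ on a real interval is to be approximated, far fewer parameters
suffice. Let $0<k_1<k_2<\cdots$ and $h_j=k_j^2$, and consider
\begin{equation}\label{profile}
w=2\bigl(\ln W(\phi_1,\dots,\phi_N)\bigr)_{xx},\qquad
\phi_j=b_j^+e^{k_jx}+b_j^-e^{-k_jx}\not\equiv0,
\end{equation}
with arbitrary $N$ and real $b_j^\pm$. This family is translation invariant, so we take the
interval to be $[-\ell,\ell]$. Let $\mathcal W$ be the set of profiles \eqref{profile} that
have no pole on $[-\ell,\ell]$. Poles elsewhere have to be allowed, because globally regular
multi-solitons are nonnegative.

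\begin{Theorem}\label{T-Muntz}
The set $\mathcal W$ is dense in the space of real continuous functions on $[-\ell,\ell]$ if
and only if $\sum1/k_j=\infty$. If the sum converges, the closure of $\mathcal W$ in
$L^1(-\ell,\ell)$ contains only a discrete set of constants.
\end{Theorem}

The sufficiency combines two classical tools. The main point is the necessity, where nothing
is assumed about the coefficients $b_j^\pm$ or about the poles. The following lemma reduces it
to a linear problem, by means of the Riemann function of the wave equation.

\begin{Lemma}\label{L-Riem}
For $w\in C[-\ell,\ell]$ let $\mathcal E_w$ be the continuous solution on $[0,\ell]^2$ of
\begin{equation}\label{Goursat}
\mathcal E_w(\xi,\zeta)=1+\int_0^\xi\!\!\int_0^\zeta
w(\xi'-\zeta')\,\mathcal E_w(\xi',\zeta')\,d\zeta'd\xi' .
\end{equation}
The map $w\mapsto\mathcal E_w$ is continuous from the $L^1$ norm to the uniform norm.
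If $w\in\mathcal W$, then $\mathcal E_w(\xi,\xi)$ is a linear combination of $1$ and the
functions $e^{\pm2k_j\xi}$.
\end{Lemma}

\noindent{\bf Proof:}
The inner integral is at most $\|w\|_{L^1}\sup_{\zeta'}|\mathcal E_w(\xi',\zeta')|$ in
modulus. So existence, uniqueness and continuity follow from iteration and Gronwall's
inequality in $\xi$.

Let $w\in\mathcal W$. A zero of $W=W(\phi_1,\dots,\phi_N)$ would be a pole of $w$, so
$\psi(x,k)=W(\phi_1,\dots,\phi_N,e^{kx})/W$ is smooth on $[-\ell,\ell]$. It is the function in
the proof of Lemma \ref{L-rat}, taken at $t=0$. Put $\chi(k)=\prod_{j=1}^N(k_j^2-k^2)$ and
\[
E(x,\tau)=\frac1{2\pi i}\oint e^{k\tau}\,\frac{\psi(0,k)\psi(x,-k)}{k\chi(k)}\,dk,
\]
with the integral taken over a large circle. Then $E_{\tau\tau}=E_{xx}+wE$. The integrand is
$e^{k(\tau-x)}(k^{-1}+O(k^{-2}))$, so $E(x,x)=1$. By \eqref{Wr-N}, the function
\[
\frac{\psi(0,-k)\psi(x,k)-\psi(0,k)\psi(x,-k)}{2k\chi(k)}
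\]
solves $L_w\psi=k^2\psi$ with value $0$ and derivative $1$ at $x=0$. It is therefore entire
in $k$. So $\psi(0,k)\psi(x,-k)$ may be replaced by $\psi(0,-k)\psi(x,k)$ in the integral,
which shows that $E(x,-x)=1$.

It follows that $E(\xi-\zeta,\xi+\zeta)$ solves \eqref{Goursat}, and so
$\mathcal E_w(\xi,\xi)=E(0,2\xi)$. The integrand has at most simple poles, located at $0$ and
$\pm k_j$. Taking residues finishes the proof.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T-Muntz}:}
Suppose that $\sum1/k_j<\infty$. We use the theorem of Schwartz and of Luxemburg and Korevaar
\cite{LK}: if $\lambda_j\ne0$ are complex numbers with $\sum1/|\lambda_j|<\infty$, then $1$ and
the $e^{\lambda_j\xi}$ do not span a dense subspace of $C[0,\ell]$, for any $\ell>0$.
So some nonzero measure $\nu$ on $[0,\ell]$ annihilates $1$ and all $e^{\pm2k_j\xi}$.

For a constant $c$ we have $\mathcal E_c=\sum_n(c\xi\zeta)^n/(n!)^2$. If $c$ is in the $L^1$
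closure of $\mathcal W$, Lemma \ref{L-Riem} gives
\[
\sum_{n\ge0}\frac{c^n}{(n!)^2}\int_0^\ell\xi^{2n}\,d\nu(\xi)=0 .
\]
The left side is entire in $c$. It is not identically zero, since even polynomials are dense in
$C[0,\ell]$. So these constants form a discrete set.

Now suppose that $\sum1/k_j=\infty$. It is enough to approximate a real
$q\in C_c^\infty(\mathbb R)$. Inverse scattering \cite{DT} for $-\partial_x^2-q$ gives a real
smooth function $F$ on $\mathbb R$, vanishing for large positive arguments, with the following
property. Let $F_x(z)=F(2x+z)$, and let $\mathsf F_x$ be the operator on $L^2(0,\infty)$ with
kernel $F(2x+z+z')$. Then $I+\mathsf F_x$ is invertible for every $x$, and
\begin{equation}\label{GLM}
q=2\,\partial_x\Bigl[\bigl\langle F_x,(I+\mathsf F_x)^{-1}F_x\bigr\rangle-F(2x)\Bigr].
\end{equation}

Fix $0<\delta<k_1$. By the M\"untz theorem \cite{BE}, the functions $e^{-(k_j-\delta)z}$ span a
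dense subspace of the continuous functions on $[-2\ell,\infty)$ that vanish at infinity.
Approximate $e^{\delta z}F'$ in this way, multiply by $e^{-\delta z}$, and integrate from
$+\infty$. We obtain finite real sums $\tilde F=\sum_{j\le N}c_je^{-k_jz}$ for which
\[
\sup_{z\ge-2\ell}e^{\delta z}\bigl(|\tilde F-F|+|\tilde F'-F'|\bigr)
\]
is arbitrarily small. The corresponding vectors and operators, together with their
$x$-derivatives, then converge in $L^2$ and in the Hilbert--Schmidt norm, uniformly for
$|x|\le\ell$. So the right side of \eqref{GLM}, formed with $\tilde F$, is eventually defined
on $[-\ell,\ell]$ and tends uniformly to $q$.

By the Kay--Moses formula \cite{KM}, which is an algebraic identity in the $c_j$, this right
side equals
\[
2\,\partial_x^2\ln\det\Bigl(\delta_{ij}+\frac{c_je^{-2k_jx}}{k_i+k_j}\Bigr)_{i,j=1}^N .
\]
Expanding with the Cauchy and Vandermonde determinants shows that this is \eqref{profile} with
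$b_j^+=1$ and $b_j^-=\frac{c_j}{2k_j}\prod_{i\ne j}\frac{k_i-k_j}{k_i+k_j}$.\hfill$\Box$

\subsection{Transformations between different kinds of solutions}

For chains from $u=0$, distinct positive parameters give solitons, possibly singular, and
repeated positive parameters give negatons. Negative parameters give positons, zero parameters
give rational solutions, and non-real conjugate pairs give complexitons \cite{MY,XOZ}.
The number $\Delta$ depends only on the moduli. So Theorem \ref{T-main} gives the same
criterion for all these kinds and for their mixtures.

For example, let $|h_j|=j^a$ with $a\ge0$ and arbitrary arguments.
\begin{itemize}
\item If $a<2/3$, every solution is attainable from every solution on every bidisc.
Thus the soliton parameters $h_j=\sqrt j$ take a real positon arbitrarily close to a real
complexiton or a cnoidal wave, by real BTs, on any bidisc where both are holomorphic.
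\item If $a=2/3$, then $\Delta=1$. Every solution is attainable for $T\le10^{-4}$, while for
$T>3$ only a nowhere dense set is attainable from $0$. The radius $X$ has no effect on either
statement.
\item If $a>2/3$, the solutions attainable from $0$ are nowhere dense on every bidisc, however
small.
\end{itemize}
For $h_j=j^a$ with $a>0$, the real profiles are dense exactly when $a\le2$. The wave numbers
$k_j=j$ therefore approximate every real continuous profile on an interval. Yet they approximate
only countably many constant solutions on a complex neighbourhood of the origin in $(x,t)$.

\vskip 12pt
\noindent{\bf Conclusions:}
The Wronskian condition of \cite{XOZ} links consecutive solutions by a parameter taken from
their coefficient matrix. We have shown that a single sequence of parameters links any two
holomorphic solutions up to an arbitrarily small error. This holds locally exactly when
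$\Delta>0$, and on all bidiscs exactly when $\Delta=\infty$. For real soliton profiles the
exact condition is $\sum1/k_j=\infty$. Two questions are not settled here. The constants
$10^{-4}$ and $3$ are not optimized, and we have not found the exact critical time radius when
$0<\Delta<\infty$. Also, Theorem \ref{T-Muntz} covers only distinct positive parameters.

\begin{appendix}
\section{Proof of Lemma \ref{L-Ric}}

{\it Step 1: the Riccati equations.}
For any function or formal series $m(x,t,k)$ put
\begin{align*}
p&=u_x-(2u+4k^2)m,\\
\delta_1&=m_x+m^2+u-k^2,\\
\delta_2&=m_t-u_{xx}+2u_xm-(2u+4k^2)(m^2+u-k^2).
\end{align*}
If $m=\psi_x/\psi$ for a solution of \eqref{Lax}, then $\delta_1=\delta_2=0$ and
$p=\psi_t/\psi$. For arbitrary $m$, direct differentiation gives
\begin{equation}\label{compat}
\partial_t\delta_1+2p\,\delta_1-\partial_x\delta_2-2m\,\delta_2=u_t+6uu_x+u_{xxx}=0 .
\end{equation}
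We look for $m$ in the form
\begin{equation}\label{ansatz}
m=k-\frac u{2k}+\frac{u_x}{4k^2}+\frac y{k^3}
\end{equation}
with a scalar unknown $y$. The positive powers of $k$ then cancel in $\delta_2$, and
\begin{equation}\label{d2}
\delta_2=\mathcal N(y)-(8-k^{-3}\partial_t)y,\qquad
\mathcal N(y)=-u_{xx}-u^2+k^{-1}Q(y).
\end{equation}
Here $Q$ is a polynomial in $y$ and $1/k$, quadratic in $y$, whose coefficients are polynomials
in $u$ and its derivatives.

\medskip
{\it Step 2: a solution polynomial in $t$.}
Fix $X_0<X_1<X$ and $T_1<T_2<T$. Consider the Banach algebra of power series
$y=\sum y_{ij}x^it^j$ with norm $\sum|y_{ij}|X_1^iT_2^j$. It contains $u$ and its derivatives,
and their norms are bounded on locally bounded families. All constants below depend on $u$ only
through finitely many of these norms.

Let $\Pi_n$ be the truncation to degree at most $n$ in $t$. It has norm $1$, and on its range
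$\|\partial_t\|\le n/T_2$. For $|k|>\rho$ we therefore have, on this range,
\[
\|k^{-3}\partial_t\|\le\frac{8T_1}{T_2}<8,\qquad
\|(8-k^{-3}\partial_t)^{-1}\|\le C_0=\frac1{8(1-T_1/T_2)} .
\]
For large $n$ the factor $k^{-1}$ in $\mathcal N$ is small. So the map
\[
y\mapsto(8-k^{-3}\partial_t)^{-1}\Pi_n\mathcal N(y)
\]
is a contraction of the ball of radius $C_0\|u_{xx}+u^2\|+1$ in the range of $\Pi_n$.
Its fixed point $y$ is holomorphic on $\rho<|k|\le\infty$ and is bounded independently of $n$.

Define $m$ by \eqref{ansatz}. Then $p=-4k^3+O(1/k)$. Put
\[
\Lambda=\exp\Bigl(\int_0^t\bigl(p(0,t',k)+4k^3\bigr)dt'
+\int_0^x\bigl(m(x',t,k)-k\bigr)dx'\Bigr).
\]
This proves (a).

\medskip
{\it Step 3: the errors.}
Let $\rho<|k|<\rho+1$, $|x|\le X_0$ and $|t|\le T_1$. Write $a\prec b$ for
$|a|\le e^{C\rho^2}b$, and put
\[
\varepsilon(t)=\exp\bigl(-8\rho^3(T_1-|t|)\bigr).
\]
By \eqref{d2}, $\delta_2=(1-\Pi_n)\mathcal N(y)$. Together with Cauchy's estimate in $x$, this
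gives
\[
|\delta_2|+|\partial_x\delta_2|\le C(|t|/T_2)^n\le Ce^{-n(1-|t|/T_2)}\le C\varepsilon(t).
\]

To estimate $\delta_1$, note first that it is bounded, by \eqref{ansatz}. Put
$\omega=\bar k^3/|k|^3$, and integrate \eqref{compat} along the segment $t+\tau\omega$,
$0\le\tau\le\tau_1=T_1-|t|$. The integrating factor
$\mathcal I(\tau)=\exp\bigl(2\int_t^{t+\tau\omega}p\,dt'\bigr)$ satisfies
$|\mathcal I(\tau)|\le Ce^{-8\rho^3\tau}$, and
\[
\delta_1(t)=\mathcal I(\tau_1)\,\delta_1(t+\tau_1\omega)
-\omega\int_0^{\tau_1}\mathcal I(\tau)\,
(\partial_x\delta_2+2m\delta_2)(t+\tau\omega)\,d\tau .
\]
Since $\varepsilon(t+\tau\omega)\le e^{8\rho^3\tau}\varepsilon(t)$, we obtain
$\delta_1\prec\varepsilon(t)$.

\medskip
{\it Step 4: proof of (b).}
The vector $Y=e^\theta\Lambda\,(1,m)^T$ satisfies
\[
Y_t-VY=e^\theta\Lambda\,(0,\delta_2)^T\ \hbox{ on }x=0,\qquad
Y_x-UY=e^\theta\Lambda\,(0,\delta_1)^T .
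\]
Put $\tilde Y=e^{-\theta}\bigl(\Psi_uY(0,0)-Y\bigr)$. Use variation of constants along the
segment from $(0,0)$ to $(0,t)$. By the propagator bounds of Sec.~3.1 and
$|k|^3=\rho^3+O(\rho^2)$,
\[
\tilde Y(0,t)\prec\max_{t'\in[0,t]}e^{8\rho^3(|t|-|t'|)}\varepsilon(t')=\varepsilon(t).
\]
Continuing from $(0,t)$ to $(x,t)$ costs only a factor $e^{C\rho}$, and
$\delta_1\prec\varepsilon(t)$. So $\tilde Y\prec e^{-8(T_1-T_0)\rho^3}$ on $K$, which implies
(b).

\medskip
{\it Step 5: proof of (c).}
For the formal series $\hat m$ we have $\delta_1=0$. Then \eqref{compat} gives
$\partial_x\delta_2+2\hat m\delta_2=0$, and the highest power of $k$ shows that $\delta_2=0$.
So the formal series $\hat y$ that corresponds to $\hat m$ in \eqref{ansatz} solves
$(8-k^{-3}\partial_t)\hat y=\mathcal N(\hat y)$. The difference $z=y-\hat y$ is a formal series
in $t$ and $1/k$, and
\[
(8-k^{-3}\partial_t)z=k^{-1}\bigl(Q(y)-Q(\hat y)\bigr)-(1-\Pi_n)\mathcal N(y).
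\]
Give $t$ the weight $3$ and $1/k$ the weight $1$. The operator on the left preserves weight.
The first term on the right is a multiple of $k^{-1}z$, and the second contains only weights
greater than $3n$.

Suppose that the lowest nonzero homogeneous part $z_0$ of $z$ had weight at most $3n$. Then
$8z_0=k^{-3}\partial_tz_0$, which is impossible for a nonzero polynomial in $t$. So $z$ contains
only weights greater than $3n$. Setting $x=t=0$ proves (c).\hfill$\Box$
\end{appendix}

\end{document}
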